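\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:cycle}}
\newtheorem*{thmB}{Theorems \ref{thm:potential}, \ref{thm:diagonal} and \ref{thm:cyclepotential}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ubar}{\overline{\mathcal{U}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
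\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\LL}{\mathbb{L}}

\title{A short proof of the pinwheel formula for Hassett descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14N10, 14N35}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Blankers and Cavalieri expressed the pull-back to $\Mbar_{g,n}$ of a monomial in the $\psi$ classes of a Hassett space as a sum of decorated pinwheel strata. This paper gives a short proof of their formula, for all genera, weights and exponents. Deleting a largest member from the family of sets of marks that may collide changes both sides in the same way, as one sees by restricting to a single boundary divisor. The wall-crossing formulas for the numerical and cycle-valued descendant potentials then follow from the chain rule.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

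\subsection*{Overview of Results}

We begin with an informal account of the statements and of the argument. The theorems are due to Blankers and Cavalieri \cite{BC19}, and the purpose of this paper is to simplify the proof of the main one.

Weight data $\cA=(a_1,\dots,a_n)$ determine a Hassett space $\Mbar_{g,\cA}$ and a contraction $c_\cA:\Mbar_{g,n}\to\Mbar_{g,\cA}$. Call a non-empty set $S$ of marks \textbf{light} if its total weight is at most one. Given exponents $k_1,\dots,k_n\geq 0$, put $\alpha_S=\sum_{i\in S}k_i$, and attach to each light set a class on $\Mbar_{g,n}$:
\[
W_{\{i\}}=\psi_i^{k_i},\qquad
W_S=gl_{S*}\left(\frac{\psi_\bullet^{\alpha_S}-(-\psi_\star)^{\alpha_S}}{-\psi_\bullet-\psi_\star}\right)\quad\text{for }|S|\geq 2 .
\]
Here $gl_S$ parameterizes the divisor $D_S$ of curves with a rational tail marked by $S$, and $\bullet,\star$ are the branches of the node. The main theorem of \cite{BC19} can be written as follows.

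\begin{thmA}
The class $c_\cA^*\prod_i\psi_{i,\cA}^{k_i}$ is the sum of the products $\prod_{S\in\cP}W_S$ over all partitions $\cP$ of the marks into light sets. Each product is a \textbf{pinwheel stratum} (Def.~\ref{def:pinwheel}) decorated by $\psi$ classes.
\end{thmA}

A partition either has a given set $S$ as a part or does not, so the sum satisfies an obvious recursion. We show that the monomial satisfies the same recursion when $S$ is a largest light set. Deleting $S$ from the family of light sets adds $D_S$ to the weighted $\psi$ class of each mark in $S$. On $D_S$ these classes all restrict to $\psi_\bullet$ before the deletion, and to $-\psi_\star$ after it. The fraction in $W_S$ is the resulting difference quotient.

The theorems of \cite{BC19} on generating functions are formal consequences of the cycle formula, and we derive them as well.

\begin{thmB}
Up to unstable terms, the \textbf{Hassett potential} is the \textbf{Witten potential} (Def.~\ref{def:potentials}) after an explicit substitution. For diagonal weights the substitution is polynomial and formally invertible. A similar substitution turns the \textbf{cycle pinwheel potential} into the \textbf{cycle Hassett potential} (Def.~\ref{def:cyclepotentials}).
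\end{thmB}

\subsection*{Context, Connections and Motivation}

The spaces $\Mbar_{g,\cA}$ were constructed by Hassett \cite{Has03}. Alexeev and Guy computed their $\psi$ intersection numbers in terms of those of $\Mbar_{g,n}$ \cite[Theorem 7.9]{AG08}. Formulas for cycles were found for the $\omega$ classes in \cite{BC17}, for genus zero and weights $1/2$ by Sharma \cite{Sha18}, and in general in \cite[Theorem 3.6]{BC19}.

The only earlier proof of the general cycle formula that we know is the one in \cite[Appendix A.1]{BC19}. It is a double induction on the number of marks and on the degree. The inductive step multiplies the whole formula by one more weighted $\psi$ class, and applies the formula for fewer marks and merged weights on each divisor that appears. This creates strata with two levels of rational components. They are resummed with a tautological relation in genus zero, and then partly cancel against other terms. In the proof given here the moduli space and the exponents never change, and the inductive step involves one divisor. No strata other than pinwheels appear, so there is nothing to resum or cancel. The inputs are Hassett's construction and three textbook facts about boundary divisors.

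The closest antecedent of our argument is \cite{AG08}. The idea of recording weight data by the simplicial complex of light sets, and of changing that complex one simplex at a time, is due to Alexeev and Guy. Our inductive step is a cycle-valued counterpart of their formula for a single wall. What we add is to write each pinwheel term as a product of the classes $W_S$ and to allow complexes that omit some marks, so that the recursion closes up inside one Chow ring. Evaluating a difference of powers by the self-intersection formula is a familiar device; Cavalieri and Marcus discuss it for the walls of double Hurwitz numbers \cite{CM13}. Our two lemmas are also known: the first is a case of \cite[Lemma 5.3]{AG08}, and the second is essentially the simplest case of \cite[Lemma 2.9]{BC19}. We prove both directly.

Other approaches address related questions. Zhou \cite{Zho17} compares heavy and infinitesimally light marks in Landau--Ginzburg theory, at the level of cycles, by localization on a master space. Nesterov \cite{Nes25} obtains wall-crossing formulas for analogues of Hassett stability in higher dimension. Yang \cite{Yan26} proves deletion--contraction relations for $\psi$ integrals on graphically stable spaces, starting from a numerical wall-crossing formula adapted from \cite{AG08,BC19}.

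\section{Preliminaries on \texorpdfstring{$\Mbar_{g,n}$}{Mg,n}}\label{sec:prelim}

We work over $\mathbb{C}$, with rational Chow rings, and write $[n]=\{1,\dots,n\}$ for $n\geq 1$. The cotangent line at the $i$-th mark defines a line bundle $\LL_i$ on $\Mbar_{g,n}$, with first Chern class $\psi_i$. A \textbf{tail} of a stable curve is a connected subcurve of genus zero, possibly reducible, that meets the rest of the curve in a single node. It is an \textbf{$S$-tail} if its set of marks is $S$.

\begin{definition}\label{def:pinwheel}
Let $\cP=\{P_1,\dots,P_r\}$ be a partition of $[n]$ with $2g-2+r>0$. The \textbf{pinwheel stratum} $\Delta_\cP$ is the image of the closed embedding
\[
gl_\cP:\Mbar_{g,\{\bullet_1,\dots,\bullet_r\}}\times\prod_{|P_j|>1}\Mbar_{0,P_j\cup\{\star_j\}}\longrightarrow\Mbar_{g,n},
\]
which joins $\bullet_j$ to $\star_j$ if $|P_j|>1$, and renames $\bullet_j$ as $i$ if $P_j=\{i\}$. If exactly one part $S$ has more than one element, we write $gl_S$, $D_S$, $\bullet$, $\star$ for the morphism, its image, and the two joined points.
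\end{definition}

Thus $D_S$ is the irreducible divisor of curves that have an $S$-tail. We use the same symbol for its class, and set $D_S=0$ when $|S|=1$. We need the following standard facts; see \cite[Chapter XVII]{ACG11} or \cite[Appendix A]{GP03}.

\begin{itemize}
\item[(F1)] The normal bundle of $D_S$ has class $gl_S^*D_S=-\psi_\bullet-\psi_\star$.
\item[(F2)] If $D_S$ meets $D_T$, then $S$ and $T$ are nested or disjoint, or else $g=0$ and $S\cup T=[n]$.
\item[(F3)] The stratum $\Delta_\cP$ is the transverse intersection of the divisors $D_{P_j}$ with $|P_j|>1$, and cotangent lines restrict to the corresponding cotangent lines. Hence $gl_\cP^*\psi_i=\psi_{\bullet_j}$ if $P_j=\{i\}$, and for any polynomials $F_j$,
\[
\prod_{|P_j|>1}gl_{P_j*}F_j(\psi_\bullet,\psi_\star)=gl_{\cP*}\prod_{|P_j|>1}F_j(\psi_{\bullet_j},\psi_{\star_j}).
\]
\end{itemize}

\section{Hassett Spaces}\label{sec:hassett}

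\begin{definition}
\textbf{Weight data} in genus $g$ is a tuple $\cA=(a_1,\dots,a_n)$ of rational numbers in $(0,1]$ with $2g-2+\sum a_i>0$. A non-empty set $S\subseteq[n]$ is \textbf{light} if $\sum_{i\in S}a_i\leq 1$. We write $\fP_\cA$ for the set of partitions of $[n]$ into light sets, which are called \textbf{$\cA$-totally unstable} in \cite{BC19}.
\end{definition}

A partition $\cP\in\fP_\cA$ has at least $\sum a_i$ parts, so $\Delta_\cP$ is defined. In particular $D_S$ is defined for every light set $S$. In genus zero the total weight exceeds two, so two light sets cannot cover $[n]$. For light sets $S$ and $T$, fact (F2) therefore gives
\begin{equation}\label{eq:nested}
gl_S^*D_T=0\quad\text{unless $S$ and $T$ are nested or disjoint.}
\end{equation}

A nodal curve $C$ with smooth marked points $p_1,\dots,p_n$ is \textbf{$\cA$-stable} if every set of coinciding marks is light and $\omega_C(\sum a_ip_i)$ is ample. We use the following from \cite[Theorems 2.1 and 4.1 and their proofs]{Has03}. The $\cA$-stable curves of genus $g$ form a smooth proper Deligne--Mumford stack $\Mbar_{g,\cA}$. There is a birational \textbf{contraction morphism} $c_\cA:\Mbar_{g,n}\to\Mbar_{g,\cA}$, together with a morphism of universal curves
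\[
\rho:\Ubar_{g,n}\longrightarrow c_\cA^*\,\Ubar_{g,\cA}
\]
over $\Mbar_{g,n}$ that respects the marks. On each fiber, $\rho$ collapses every tail whose set of marks is light, and maps what remains of the curve isomorphically onto the $\cA$-stable curve.

The cotangent line at the $i$-th mark defines a line bundle $\LL_{i,\cA}$ on $\Mbar_{g,\cA}$. Its first Chern class is the \textbf{weighted $\psi$ class} $\psi_{i,\cA}$.

\begin{lemma}\label{lem:pullback}
For any weight data $\cA$ and any $i\in[n]$,
\[
c_\cA^*\psi_{i,\cA}=\psi_i-\sum_{\substack{T\ni i\\ T\text{ light}}}D_T .
\]
\end{lemma}

\begin{proof}
Pulling back cotangent vectors by $\rho$ gives a map of line bundles $c_\cA^*\LL_{i,\cA}\to\LL_i$. It vanishes exactly where $p_i$ lies on a collapsed tail, that is, along the divisors in the sum. We must show that each order of vanishing is one.

Restrict both families to a small disc, with coordinate $t$, transverse to $D_T$ at a general point. The total spaces are smooth surfaces, and $\rho$ contracts a single irreducible curve, the $T$-tail. So $\rho$ is the blow-up of a point. Choose coordinates $(t,z)$ centered at that point. Since $t$ is a coordinate along the $i$-th section, this section lies in the chart $(t,w)$ of the blow-up where $z=tw$. On the fibers $\rho^*dz=t\,dw$, which vanishes to order one.
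\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose that $|S|\geq 2$ and that $D_S$ is defined. For every $i\in S$,
\[
gl_S^*\Big(\psi_i-\sum_{i\in T\subseteq S}D_T\Big)=\psi_\bullet .
\]
\end{lemma}

\begin{proof}
Let $\cB$ give weight $1/|S|$ to the marks in $S$ and weight one to the others. The inequality required of weight data is $2g-2+(n-|S|+1)>0$, which holds because $D_S$ is defined. By Lemma \ref{lem:pullback}, the class in parentheses is $c_\cB^*\psi_{i,\cB}$. Over $D_S$, the morphism $\rho$ for $\cB$ collapses the $S$-tail and nothing else. It therefore identifies the other side of the node with the $\cB$-stable curve, and takes $\bullet$ to $p_i$. Hence $gl_S^*c_\cB^*\LL_{i,\cB}\cong\LL_\bullet$.
\end{proof}

\section{The Cycle Formula}\label{sec:cycle}

Fix $g$, weight data $\cA$, and non-negative integers $k_1,\dots,k_n$. Write $\alpha_S=\sum_{i\in S}k_i$, and $\alpha_j=\alpha_{P_j}$ for the parts of a partition. For $\alpha\geq 0$ define the polynomial
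\begin{equation}\label{eq:E}
E_\alpha(u,v)=\frac{u^\alpha-(-v)^\alpha}{-u-v}=-\sum_{m=0}^{\alpha-1}u^{\alpha-1-m}(-v)^m .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.6]{BC19}}]\label{thm:cycle}
In the tautological ring of $\Mbar_{g,n}$,
\begin{equation}\label{eq:cycle}
c_\cA^*\prod_{i=1}^n\psi_{i,\cA}^{k_i}
=\sum_{\cP\in\fP_\cA}gl_{\cP*}\Bigg(\prod_{|P_j|=1}\psi_{\bullet_j}^{\alpha_j}\prod_{|P_j|>1}E_{\alpha_j}(\psi_{\bullet_j},\psi_{\star_j})\Bigg).
\end{equation}
\end{theorem}

\begin{proof}
Put $W_{\{i\}}=\psi_i^{k_i}$, and $W_S=gl_{S*}E_{\alpha_S}(\psi_\bullet,\psi_\star)$ for light $S$ with $|S|\geq 2$. By (F3), the term of \eqref{eq:cycle} indexed by $\cP$ is $\prod_{S\in\cP}W_S$.

By a \textbf{complex} we mean a family $\cK$ of light sets that is closed under taking non-empty subsets. The union $V(\cK)$ of its members may be any subset of $[n]$. Define the following classes on $\Mbar_{g,n}$:
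\begin{gather*}
y_i(\cK)=\psi_i-\sum_{i\in T\in\cK}D_T,\\
M(\cK)=\prod_{i\in V(\cK)}y_i(\cK)^{k_i},\qquad
N(\cK)=\sum_{\cP}\prod_{T\in\cP}W_T,
\end{gather*}
where $\cP$ runs over the partitions of $V(\cK)$ into members of $\cK$. We prove that $M(\cK)=N(\cK)$ by induction on the number of members of $\cK$. By Lemma \ref{lem:pullback}, the theorem is the case where $\cK$ consists of all light sets.

If $\cK$ is empty or has only singletons, both classes equal $\prod_{i\in V(\cK)}\psi_i^{k_i}$. Otherwise choose $S\in\cK$ of largest size, and form the smaller complexes
\[
\cK'=\cK\smallsetminus\{S\},\qquad \cK''=\{T\in\cK: T\cap S=\varnothing\}.
\]
Then $V(\cK')=V(\cK)$ and $V(\cK'')=V(\cK)\smallsetminus S$. Sorting partitions by whether $S$ is a part gives $N(\cK)-N(\cK')=W_S\,N(\cK'')$. It remains to prove
\begin{equation}\label{eq:step}
M(\cK)-M(\cK')=W_S\,M(\cK'').
\end{equation}

Write $y_i=y_i(\cK)$. Passing from $\cK$ to $\cK'$ adds $D_S$ to $y_i$ for $i\in S$ and leaves the other $y_i$ unchanged. In terms of the polynomial
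\[
Q\big((u_i)_{i\in S},d\big)=\frac{\prod_{i\in S}u_i^{k_i}-\prod_{i\in S}(u_i+d)^{k_i}}{d},
\]
this says that
\begin{equation}\label{eq:difference}
M(\cK)-M(\cK')=D_S\cdot Q\big((y_i)_{i\in S},D_S\big)\prod_{i\in V(\cK'')}y_i^{k_i}.
\end{equation}
Multiplication by $D_S$ is $gl_{S*}gl_S^*$, so we restrict the other factors to $D_S$. No member of $\cK$ properly contains $S$. By \eqref{eq:nested}, a member $T$ with $gl_S^*D_T\neq 0$ is therefore contained in $S$ or disjoint from $S$. Together with Lemma \ref{lem:restrict}, this gives
\[
gl_S^*y_i=
\begin{cases}
\psi_\bullet & \text{if } i\in S,\\
gl_S^*\,y_i(\cK'') & \text{if } i\in V(\cK'').
\end{cases}
\]
Finally $gl_S^*D_S=-\psi_\bullet-\psi_\star$ by (F1), and $Q(u,\dots,u,-u-v)=E_{\alpha_S}(u,v)$ as polynomials. So the right side of \eqref{eq:difference} is
\[
gl_{S*}\Big(E_{\alpha_S}(\psi_\bullet,\psi_\star)\cdot gl_S^*M(\cK'')\Big)=W_S\,M(\cK''),
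\]
by the projection formula. This proves \eqref{eq:step}.
\end{proof}

\begin{example}
Let $g\geq 1$ and $\cA=(\frac13,\frac13,\frac13)$. Deleting $\{1,2,3\}$, and then the three pairs, splits off one term at each step:
\begin{align*}
c_\cA^*\prod_{i=1}^3\psi_{i,\cA}^{k_i}
={}&W_{\{1,2,3\}}+W_{\{1,2\}}\psi_3^{k_3}+W_{\{1,3\}}\psi_2^{k_2}+W_{\{2,3\}}\psi_1^{k_1}\\
&+\psi_1^{k_1}\psi_2^{k_2}\psi_3^{k_3}.
\end{align*}
\end{example}

\begin{remark}
The induction uses lightness only to know that the strata $\Delta_\cP$ exist and that \eqref{eq:nested} holds. So $M(\cK)=N(\cK)$ for every simplicial complex $\cK$ with vertex set $[n]$, provided in genus zero that $[n]$ is not a union of at most two faces. Such complexes index the simplicially stable spaces of Blankers and Bozlee \cite{BB22}.
\end{remark}

Taking degrees gives the formula of Alexeev and Guy.

\begin{corollary}[{\cite[Theorem 7.9]{AG08}}]\label{cor:numerical}
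With negative powers of $\psi$ classes read as zero,
\[
\int_{\Mbar_{g,\cA}}\prod_{i=1}^n\psi_{i,\cA}^{k_i}
=\sum_{\{P_1,\dots,P_r\}\in\fP_\cA}(-1)^{n-r}\int_{\Mbar_{g,r}}\prod_{j=1}^r\psi_j^{\alpha_j-|P_j|+1}.
\]
\end{corollary}

\begin{proof}
Since $c_\cA$ is birational, the left side is the degree of \eqref{eq:cycle}. For $|P_j|>1$, the factor $\Mbar_{0,P_j\cup\{\star_j\}}$ has dimension $|P_j|-2$, and the top power of $\psi_{\star_j}$ on it has degree one, by the string equation. Integration over this factor selects the term $m=|P_j|-2$ of \eqref{eq:E} and leaves $(-1)^{|P_j|-1}\psi_{\bullet_j}^{\alpha_j-|P_j|+1}$. The signs multiply to $(-1)^{n-r}$.
\end{proof}

\section{Potentials and the Fork Operator}\label{sec:potential}

Take variables $t_{a,k}$ for $a\in(0,1]\cap\mathbb{Q}$ and $k\geq 0$. A monomial $\lambda^{2g-2}\prod_i t_{a_i,k_i}$ is \textbf{unstable} if $2g-2+\sum a_i\leq 0$. We write $\equiv$ for equality of power series up to unstable monomials.

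\begin{definition}\label{def:potentials}
The \textbf{Hassett potential} is
\begin{equation}\label{eq:H}
\cH(\lambda;\bm t)=\sum_{g\geq0,\,n\geq 1}\frac{\lambda^{2g-2}}{n!}\sum_{(a_1,k_1),\dots,(a_n,k_n)}\ \prod_{i=1}^n t_{a_i,k_i}\int_{\Mbar_{g,\cA}}\prod_{i=1}^n\psi_{i,\cA}^{k_i},
\end{equation}
where $\cA=(a_1,\dots,a_n)$ and unstable monomials are omitted. Setting $t_{1,k}=x_k$, and $t_{a,k}=0$ for $a<1$, gives the \textbf{Witten potential} $\cF(\lambda;\bm x)$.
\end{definition}

\begin{definition}\label{def:fork}
For $s\geq 1$ and $\alpha,m\geq 0$, put
\[
h_{s,\alpha}(\bm t)=\frac1{s!}\sum_{\substack{a_1+\dots+a_s\leq 1\\ k_1+\dots+k_s=\alpha}}t_{a_1,k_1}\cdots t_{a_s,k_s},
\qquad
f_m=\sum_{s\geq 1}(-1)^{s-1}h_{s,\,m+s-1}.
\]
The \textbf{fork operator} is $\cL=\sum_{m\geq 0}f_m(\bm t)\,\partial_{x_m}$.
\end{definition}

These series have no constant term, and each monomial occurs in at most one $h_{s,\alpha}$ and at most one $f_m$. Either family can therefore be substituted into any formal power series.

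\begin{theorem}[{\cite[Theorem 4.6 and Lemma 5.1]{BC19}}]\label{thm:potential}
We have
\[
e^{\cL}\cF(\lambda;\bm x)\big|_{\bm x=\bm 0}=\cF\big(\lambda;\bm f(\bm t)\big)\equiv\cH(\lambda;\bm t).
\]
\end{theorem}

\begin{proof}
The first equality is Taylor's formula, because the $f_m$ do not involve $\bm x$. For the second, fix $g$ and pairs $(a_1,k_1),\dots,(a_n,k_n)$, not necessarily distinct, with $2g-2+\sum a_i>0$. For $S\subseteq[n]$ write $\partial_S=\prod_{i\in S}\partial_{t_{a_i,k_i}}$. For a power series $G$ and a substitution $x_\mu=\phi_\mu(\bm t)$ as above, the chain and product rules give Fa\`a di Bruno's formula
\begin{equation}\label{eq:chain}
\partial_{[n]}G(\bm\phi)\big|_{\bm t=\bm 0}
=\sum_{\{P_1,\dots,P_r\}}\ \sum_{\mu_1,\dots,\mu_r}\big(\partial_{x_{\mu_1}}\cdots\partial_{x_{\mu_r}}G\big)(\bm 0)\prod_{j=1}^r\big(\partial_{P_j}\phi_{\mu_j}\big)(\bm 0),
\end{equation}
where the outer sum is over all partitions of $[n]$. By Definition \ref{def:fork},
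\begin{equation}\label{eq:dh}
(\partial_Sh_{s,\alpha})(\bm 0)=
\begin{cases}
1&\text{if $S$ is light and }(s,\alpha)=(|S|,\alpha_S),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $(\partial_Sf_m)(\bm 0)$ is $(-1)^{|S|-1}$ if $S$ is light and $m=\alpha_S-|S|+1$, and is zero otherwise. Take $\bm\phi=\bm f$, and let $G$ be the coefficient of $\lambda^{2g-2}$ in $\cF$. Then \eqref{eq:chain} becomes the right side of Corollary \ref{cor:numerical}. The left side of that corollary is the coefficient of $\lambda^{2g-2}$ in $\partial_{[n]}\cH|_{\bm t=\bm 0}$.
\end{proof}

\section{Diagonal Changes of Variables}\label{sec:diagonal}

\begin{definition}
Fix an integer $q\geq 1$. Set $t_{a,k}=0$ for $a\neq 1/q$, and write $t_k=t_{1/q,k}$. This specializes $\cH$ to the \textbf{$q$-diagonal Hassett potential} $\cD_q$, and $\cL$ to the \textbf{$q$-fork operator} $\cL_q=\sum_m f^{(q)}_m\partial_{x_m}$.
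\end{definition}

\begin{theorem}[{\cite[Theorem 5.5 and Corollary 5.7]{BC19}}]\label{thm:diagonal}
We have
\[
e^{\cL_q}\cF(\lambda;\bm x)\big|_{\bm x=\bm 0}=\cF\big(\lambda;\bm f^{(q)}(\bm t)\big)\equiv\cD_q(\lambda;\bm t).
\]
The substitution $x_m=f_m^{(q)}(\bm t)$ is polynomial and formally invertible. It is given by
\begin{equation}\label{eq:diagonal}
\sum_{m\geq 0}f_m^{(q)}z^m=\Bigg[-z\sum_{s=1}^q\frac1{s!}\Big(-\sum_{k\geq 0}t_kz^{k-1}\Big)^s\Bigg]_+,
\end{equation}
where $[\ \cdot\ ]_+$ discards negative powers of $z$.
\end{theorem}

\begin{proof}
The first assertion is the specialization of Theorem \ref{thm:potential}. After specializing, $\sum_\alpha h_{s,\alpha}z^\alpha$ equals $\frac1{s!}(\sum_kt_kz^k)^s$ for $s\leq q$ and vanishes for $s>q$. Multiplying by $(-1)^{s-1}z^{1-s}$, summing over $s$ and discarding negative powers gives \eqref{eq:diagonal}. So $f^{(q)}_m$ is a polynomial of degree at most $q$ in $t_0,\dots,t_{m+q-1}$. It equals $t_m$ plus terms of higher degree, so the equations $x_m=f_m^{(q)}(\bm t)$ can be solved for $\bm t$ one degree at a time.
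\end{proof}

\begin{remark}
The leading minus sign in \eqref{eq:diagonal} is missing from the statement of \cite[Corollary 5.7]{BC19}. The expansions displayed in the proof there, such as $x_0=t_0-t_0t_1+\cdots$, agree with \eqref{eq:diagonal}.
\end{remark}

\section{Cycle-Valued Potentials}\label{sec:cyclepotential}

The potentials of this section have coefficients in the groups $A^*(\Mbar_{g,n})/S_n$, in which classes that differ by a relabeling of the marks are identified. Let $(s_1,\alpha_1),\dots,(s_r,\alpha_r)$ be pairs of integers with $s_j\geq 1$ and $\alpha_j\geq 0$. Choose a partition $\cP$ of $[s_1+\dots+s_r]$ with $|P_j|=s_j$, and put
\[
\Pi_g(\bm s,\bm\alpha)=gl_{\cP*}\Bigg(\prod_{s_j=1}\psi_{\bullet_j}^{\alpha_j}\prod_{s_j>1}E_{\alpha_j}(\psi_{\bullet_j},\psi_{\star_j})\Bigg),
\]
or $\Pi_g(\bm s,\bm\alpha)=0$ if $2g-2+r\leq 0$. Up to relabeling, this class depends neither on $\cP$ nor on the order of the pairs.

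\begin{definition}\label{def:cyclepotentials}
The \textbf{cycle Hassett potential} $\cH_{cyc}$ is given by \eqref{eq:H}, with each integral replaced by the class $c_\cA^*\prod_i\psi_{i,\cA}^{k_i}$. The \textbf{cycle pinwheel potential} is
\[
\cQ_{cyc}(\lambda;\bm x)=\sum_{g\geq 0,\,r\geq 1}\frac{\lambda^{2g-2}}{r!}\sum_{(s_1,\alpha_1),\dots,(s_r,\alpha_r)}x_{s_1,\alpha_1}\cdots x_{s_r,\alpha_r}\,\Pi_g(\bm s,\bm\alpha),
\]
and the \textbf{cycle fork operator} is $\cL_{cyc}=\sum_{s,\alpha}h_{s,\alpha}(\bm t)\,\partial_{x_{s,\alpha}}$.
\end{definition}

\begin{remark}
The variable $x_{s,\alpha}$ accounts for codimension $\alpha$, as stipulated in \cite[Definition 6.2]{BC19}. The tail decoration printed there has exponent $\alpha-1$ in its numerator; the stipulated grading requires $\alpha$, which is what we use.
\end{remark}

\begin{theorem}[{\cite[Theorem 6.5]{BC19}}]\label{thm:cyclepotential}
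We have
\[
e^{\cL_{cyc}}\cQ_{cyc}(\lambda;\bm x)\big|_{\bm x=\bm 0}=\cQ_{cyc}\big(\lambda;\bm h(\bm t)\big)\equiv\cH_{cyc}(\lambda;\bm t).
\]
\end{theorem}

\begin{proof}
The first equality is again Taylor's formula. Fix $g$ and pairs $(a_i,k_i)$ as in the proof of Theorem \ref{thm:potential}. In \eqref{eq:chain}, take $\bm\phi=\bm h$ and let $G$ be the coefficient of $\lambda^{2g-2}$ in $\cQ_{cyc}$. By \eqref{eq:dh}, only the terms with $\cP\in\fP_\cA$ and $\mu_j=(|P_j|,\alpha_{P_j})$ survive, and their sum is the right side of \eqref{eq:cycle}. The left side of \eqref{eq:cycle} is the coefficient of $\lambda^{2g-2}$ in $\partial_{[n]}\cH_{cyc}|_{\bm t=\bm 0}$.
\end{proof}

\begin{thebibliography}{ACG11}

\bibitem[ACG11]{ACG11}
E.~Arbarello, M.~Cornalba and P.~A.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren der mathematischen Wissenschaften 268, Springer, 2011.

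\bibitem[AG08]{AG08}
V.~Alexeev and G.~M.~Guy, \emph{Moduli of weighted stable maps and their gravitational descendants}, J. Inst. Math. Jussieu \textbf{7} (2008), 425--456. arXiv:math/0607683.

\bibitem[BB22]{BB22}
V.~Blankers and S.~Bozlee, \emph{On compactifications of $\mathcal{M}_{g,n}$ with colliding markings}, arXiv:2208.09745.

\bibitem[BC17]{BC17}
V.~Blankers and R.~Cavalieri, \emph{Intersections of $\omega$ classes in $\Mbar_{g,n}$}, arXiv:1705.10955.

\bibitem[BC19]{BC19}
V.~Blankers and R.~Cavalieri, \emph{Wall-crossings for Hassett descendant potentials}, arXiv:1907.06277. References are to the July 2019 version.

\bibitem[CM13]{CM13}
R.~Cavalieri and S.~Marcus, \emph{A geometric perspective on the piecewise polynomiality of double Hurwitz numbers}, arXiv:1310.4040.

\bibitem[GP03]{GP03}
T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

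\bibitem[Has03]{Has03}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352. arXiv:math/0205009.

\bibitem[Nes25]{Nes25}
D.~Nesterov, \emph{Hilbert schemes of points and Fulton--MacPherson compactifications}, arXiv:2501.08269.

\bibitem[Sha18]{Sha18}
N.~Sharma, \emph{Intersections of $\psi$ classes on Hassett spaces for genus $0$ with all weights $\frac12$}, arXiv:1801.09013.

\bibitem[Yan26]{Yan26}
A.~X.~Yang, \emph{Deletion--contraction properties of graphically stable spaces}, arXiv:2608.11487.

\bibitem[Zho17]{Zho17}
Y.~Zhou, \emph{Higher-genus wall-crossing in Landau--Ginzburg theory}, arXiv:1706.05109.

\end{thebibliography}

\end{document}
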